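\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{The Complexity of Isomorphism for Simple-Triangle, Triangle, and Tolerance Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Isomorphism of Simple-Triangle, Triangle, and Tolerance Graphs}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Simple-triangle graphs, triangle graphs, and parallelogram graphs are intersection graphs of objects spanned between two horizontal lines. Each class contains the interval graphs and the permutation graphs, whose isomorphism can be tested in linear time. Each is contained in the trapezoid graphs, for which the problem is GI-complete. The complexity of isomorphism for the three classes has been open, and we settle all three cases. Isomorphism of parallelogram graphs (that is, bounded tolerance graphs), and hence of simple-triangle graphs, can be tested in $O((n+m)\log n)$ time. Isomorphism of triangle graphs can be tested in polynomial time. Neither algorithm needs a geometric representation. We also prove that the problem is GI-complete for general tolerance graphs.
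\end{abstract}

\section{Introduction}
Fix two horizontal lines $L_1$ and $L_2$. A \emph{trapezoid representation} of a graph gives each vertex $v$ an interval $[l_i(v),r_i(v)]$ on $L_i$ for $i=1,2$, possibly a single point, so that two vertices are adjacent exactly when the trapezoids spanned by their intervals meet. Graphs with such a representation are \emph{trapezoid graphs}~\cite{CK87,DGP88}. A trapezoid graph is
\begin{itemize}
\item a \emph{simple-triangle graph} (PI graph) if it has a representation in which every interval on $L_1$ is a point;
\item a \emph{triangle graph} (PI$^*$ graph) if it has one in which, for every vertex, at least one of the two intervals is a point, called the \emph{apex};
\item a \emph{parallelogram graph} if it has one in which, for every vertex, the two intervals have the same length.
\end{itemize}
A graph is a \emph{tolerance graph}~\cite{GMT84,GT04} if each vertex $v$ can be given an interval $I_v$ and a tolerance $t_v>0$ so that $u$ and $v$ are adjacent exactly when $|I_u\cap I_v|\ge\min\{t_u,t_v\}$. Requiring $t_v\le|I_v|$ for all $v$ gives the \emph{bounded tolerance graphs}, which are the same as the parallelogram graphs~\cite{BFIL95}.

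Isomorphism can be tested in linear time for interval graphs~\cite{LB79} and permutation graphs~\cite{Colbourn81,MS99}. For trapezoid graphs, Takaoka~\cite{Takaoka15} proved it \emph{GI-complete}, meaning as hard as for arbitrary graphs under polynomial-time reductions. He asked for its complexity on the classes in between, and named the three classes listed above; see also the survey of Uehara~\cite{Uehara14}. The question for simple-triangle graphs is raised again at the end of~\cite{Takaoka17}. To our knowledge, the best bound for each of these classes has been Babai's quasipolynomial bound for all graphs~\cite{Babai16}.

In this paper, we answer the question for all three classes, and for tolerance graphs as well. Let $n$ and $m$ denote the numbers of vertices and edges of the input.

\begin{theorem}\label{thm:para}
Isomorphism of two parallelogram graphs, and in particular of two simple-triangle graphs, can be decided in $O((n+m)\log n)$ time.
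\end{theorem}

\begin{theorem}\label{thm:tri}
Isomorphism of two triangle graphs can be decided in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:tol}
Isomorphism of tolerance graphs is GI-complete, even if tolerance representations are given.
\end{theorem}

Both algorithms are deterministic. They receive only the adjacency lists of two graphs promised to be in the class. This matters because recognition is NP-complete for parallelogram graphs~\cite{MSZ11} and for triangle graphs~\cite{Mertzios12}.

To see that a simple-triangle graph is a parallelogram graph, first separate coinciding apexes slightly, placing them in the reverse order of the left ends of their bases. Then stretch $L_1$ until any two apexes are farther apart than the length of the longest base. Finally, extend each apex to the right into an interval as long as its base. None of these operations changes the graph.

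\subsection{From Graphs to Orders}\label{sect:orders}
A trapezoid representation on a set $V$ defines a partial order $P=(V,\prec)$ by
\[
u\prec v \iff r_1(u)<l_1(v)\ \text{ and }\ r_2(u)<l_2(v).
\]
The represented graph is the incomparability graph of $P$. We call $P$ a \emph{triangle order} or a \emph{parallelogram order} if it has a representation of that kind. An order is \emph{colored} if its elements carry colors that isomorphisms must preserve.

We pass from graphs to colored orders by modular decomposition, as Colbourn~\cite{Colbourn81} did for permutation graphs. The following facts are standard.

\begin{theorem}[\cite{Gallai67,MS99}]\label{thm:modular}
The modular decomposition tree of a graph is invariant under isomorphisms. The quotient graph on the children of an inner node is complete, edgeless, or prime, and is isomorphic to an induced subgraph. The tree and the quotients have total size $O(n+m)$ and can be computed in linear time. A prime incomparability graph is the incomparability graph of exactly two orders, each the reverse of the other, and a linear extension of each can be computed in linear time.
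\end{theorem}

Given two graphs, we label the nodes of both trees in order of increasing height, so that two nodes receive the same label if and only if their modules induce isomorphic graphs. All leaves receive one label, and each height uses new labels. Two inner nodes must receive the same label exactly when their quotients, colored by the labels of the children, are isomorphic.

A complete or edgeless colored quotient is determined by its type and its sorted list of colors. A prime colored quotient is determined by the unordered pair of isomorphism types of its two colored orders. If the input consists of triangle graphs or of parallelogram graphs, then these two orders are of the same kind, since they arise from a representation of the quotient and from its mirror image.

It therefore suffices, at each height, to sort a \emph{batch} of colored orders into isomorphism classes. Each order is given by its incomparability graph and a linear extension. All batches together have size $O(n+m)$, and the remaining work takes $O((n+m)\log n)$ time.

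\subsection{Equitable Partitions}\label{sect:equitable}
Let $P=(V,\prec)$ be a partial order. For $X,Y\subseteq V$, put $E(X,Y)=\{(x,y)\in X\times Y\mid x\prec y\}$. A subset of $X\times Y$ is \emph{biregular} if all elements of $X$ occur equally often as first entries and all elements of $Y$ occur equally often as second entries. A partition of $V$ is \emph{equitable} if $E(X,Y)$ is biregular for all classes $X$ and $Y$. In that case $E(X,X)=\emptyset$, since $X$ has a maximal element. For $X\ne Y$, we view $E(X,Y)$ as a bipartite graph on $X\cup Y$.

Theorem~\ref{thm:para} rests on the following structural result, which says that color refinement distinguishes any two non-isomorphic parallelogram orders.

\begin{theorem}\label{thm:equitable}
Let $P$ and $P'$ be parallelogram orders with equitable partitions $(X_1,\dots,X_r)$ and $(X_1',\dots,X_r')$. Suppose that $|X_i|=|X_i'|$ and $|E(X_i,X_j)|=|E(X_i',X_j')|$ for all $i$ and $j$. Then some isomorphism from $P$ to $P'$ maps each $X_i$ onto $X_i'$.
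\end{theorem}

Both theorems are proved in Section~\ref{sect:para}. Triangle orders need more work. Call a pair $(X,Y)$ of classes \emph{complete} if $E(X,Y)=X\times Y$. Call it a \emph{link}, with \emph{lower end} $X$ and \emph{upper end} $Y$, if it is not complete and $E(X,Y)\ne\emptyset$. Let $k(X,Y)$ be the number of connected components of $E(X,Y)$. A link is \emph{small} if $k(X,Y)\le4$. The \emph{link graph} has vertex set $V$ and consists of the edges of all links. The algorithm for triangle orders, given in Section~\ref{sect:tri}, has three steps.
\begin{description}
\item[Step 1:] Refine the partitions of the two orders by the Weisfeiler--Leman method.
\item[Step 2:] If there are small links, split the classes along their components and return to Step~1. The possible correspondences between the classes of the two orders are kept as a coset of a solvable group.
\item[Step 3:] Otherwise the link graphs are disconnected, as we will prove. Treat their components recursively and combine the answers.
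\end{description}
Theorem~\ref{thm:tol} is proved in Section~\ref{sect:tol}, independently of the other sections.

\subsection{Related Work}
Mertzios~\cite{Mertzios15} gave the first polynomial-time recognition algorithm for simple-triangle graphs. Takaoka simplified it by means of restricted 2-chain subgraph covers~\cite{Takaoka17} and later obtained an $O(nm)$ bound~\cite{Takaoka20}. These algorithms are built on pairs of conflicting edges, and so are our proofs. That the order of the apexes separates such pairs is known as the $\mathbf{2+2}$ rule~\cite{CK87,Takaoka18}. For tolerance graphs, the corresponding known fact is the existence of an alternating orientation (see~\cite{Felsner98,GT04}). Our contribution starts from combining this property with regularity.

The graphs that color refinement distinguishes from all other graphs are characterized in~\cite{AKRV17}. Theorem~\ref{thm:equitable} is of a different kind, as both orders are assumed to lie in the class. The Weisfeiler--Leman method has been analyzed on interval graphs~\cite{EPT00} and on permutation graphs~\cite{GGP24}, and Neuen~\cite{Neuen16} combined refinement with group theory for unit square graphs.

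The group-theoretic part of Section~\ref{sect:tri} follows Luks~\cite{Luks82} and Miller~\cite{Miller83}. We take the ideas of alternating refinement with the splitting of small sets, and of combining subproblems through families of cosets, from~\cite{GNW20,Neuen20,Wiebking20}. What is new there is the structure of triangle orders that makes this scheme succeed.

Takaoka's reduction for trapezoid graphs~\cite{Takaoka15} lists the edges of a bipartite graph in two ways, grouped by their endpoints on either side, and one trapezoid joins the two positions of each edge. Our reduction uses the same two lists. It turns one into the other by a sequence of gadgets with unbounded tolerances.

\section{Algorithm for Parallelogram Graphs}\label{sect:para}

\subsection{Dividing Classes}
We begin with a familiar observation, valid for every trapezoid representation.

\begin{lemma}\label{lem:cross}
Suppose $x\prec y$, $x'\prec y'$, $x\not\prec y'$, and $x'\not\prec y$. Then, possibly after exchanging $(x,y)$ with $(x',y')$,
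\[
r_1(x)<l_1(y)\le r_1(x')<l_1(y')
\quad\text{and}\quad
r_2(x')<l_2(y')\le r_2(x)<l_2(y).
\]
\end{lemma}
\begin{proof}
We have $l_i(y)\le r_i(x')$ for some $i$, and $l_j(y')\le r_j(x)$ for some $j$. If $i=j$, then $r_i(x)<l_i(y)\le r_i(x')<l_i(y')\le r_i(x)$, which is impossible. Hence $i\ne j$, and the exchange lets us assume $i=1$.
\qed
\end{proof}

As in~\cite{Takaoka17}, two edges $xy$ and $x'y'$ of a bipartite graph are \emph{in conflict} if neither $xy'$ nor $x'y$ is an edge. A linear ordering of all the vertices is \emph{separating} if, for any two edges in conflict, both endpoints of one precede both endpoints of the other. The \emph{$k$-division} of a linearly ordered set is the sequence of $k$ consecutive parts of equal size that partition it. It exists when $k$ divides the size of the set.

\begin{lemma}\label{lem:division}
Let $(X,Y,E)$ be a biregular bipartite graph with $E\ne\emptyset$ and with $k$ components, and let $<$ be a separating ordering. Then $X$ and $Y$ have $k$-divisions $(X^1,\dots,X^k)$ and $(Y^1,\dots,Y^k)$ with respect to $<$, and $E=\bigcup_{i}X^i\times Y^i$.
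\end{lemma}
\begin{proof}
Write $N(v)$ for the neighborhood of $v$. Let $x$ be the last vertex in $<$. By symmetry, assume $x\in X$.

Suppose that $y_1,y_2\in N(x)$ have different neighborhoods. As their degrees are equal, there are $x_1\in N(y_1)\setminus N(y_2)$ and $x_2\in N(y_2)\setminus N(y_1)$. The edges $x_1y_1$ and $x_2y_2$ are in conflict, so after renaming we have $y_1<x_2$. Since $y_1\in N(x)\setminus N(x_2)$ and the degrees of $x$ and $x_2$ are equal, there is $y\in N(x_2)\setminus N(x)$. The edges $x_2y$ and $xy_1$ are in conflict and $x$ is last. Hence $x_2<y_1$, a contradiction.

Thus all vertices of $N(x)$ have the same neighborhood $S$. Each vertex of $S$ is adjacent to all of $N(x)$ and, by its degree, to nothing else. So the component of $x$ is complete bipartite. Deleting it and repeating, we find that every component is complete bipartite. The sizes of its two sides are fixed by the degrees.

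Let $C$ and $C'$ be distinct components. Every edge of $C$ is in conflict with every edge of $C'$. Which of two such edges comes first does not change when one of them is replaced by an edge sharing a vertex with it. By connectivity, one of $C$ and $C'$ entirely precedes the other, and the lemma follows.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:equitable}]
Fix a parallelogram representation of $P$, and put
\[
s(v)=l_1(v)-l_2(v)=r_1(v)-r_2(v).
\]
Order the elements by $s$, breaking ties arbitrarily. In the situation displayed in Lemma~\ref{lem:cross}, evaluate $s(x)$ and $s(x')$ at right endpoints, and $s(y)$ and $s(y')$ at left endpoints. This gives $\max\{s(x),s(y)\}<\min\{s(x'),s(y')\}$. Hence this one ordering is separating for all the graphs $E(X_i,X_j)$.

Suppose $E(X_i,X_j)\ne\emptyset$. By Lemma~\ref{lem:division}, it has $k=|X_i||X_j|/|E(X_i,X_j)|$ components, and the $a$-th element of $X_i$ is below the $b$-th element of $X_j$ if and only if
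\[
\lceil ak/|X_i|\rceil=\lceil bk/|X_j|\rceil .
\]
The same holds in $P'$ with the same numbers. Mapping the $a$-th element of $X_i$ to the $a$-th element of $X_i'$, for all $i$ and $a$, is therefore an isomorphism.
\qed
\end{proof}

\subsection{Sorting a Batch}
A partition of the vertices of a graph is \emph{equitable} if any two vertices of one class have equally many neighbors in each class. Color refinement computes the coarsest equitable refinement of a given partition in $O((n+m)\log n)$ time~\cite{BBG17}. An automorphism that preserves every initial class also preserves every final class.

Consider a batch of colored parallelogram orders. For each element $v$, let $h(v)$ be the number of elements below $v$ in its order. This is the number of non-neighbors of $v$ that precede it in the given linear extension, so all values of $h$ can be found in linear time. Take the disjoint union of the incomparability graphs of the batch. Partition its vertices by color and by $h$, and compute the coarsest equitable refinement $\mathcal{X}$.

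\begin{lemma}\label{lem:batch}
Two colored orders of the batch are isomorphic if and only if they have equally many elements in each class of $\mathcal{X}$.
\end{lemma}
\begin{proof}
An isomorphism between two members of the batch gives an automorphism of the union that exchanges them and preserves colors and $h$. This proves necessity.

For sufficiency, note that in each order $P=(V,\prec)$ of the batch, $u\prec v$ holds exactly when $u$ and $v$ are non-adjacent and $h(u)<h(v)$. Let $X,Y\in\mathcal{X}$, and let $d$ be the number of neighbors in $Y$ of a vertex of $X$. The number of elements of $Y\cap V$ above an element of $X\cap V$ is $|Y\cap V|-d$ if $h$ is smaller on $X$ than on $Y$, and is $0$ otherwise. Elements below are counted in the same way. Thus $\mathcal{X}$ induces an equitable partition of $P$, whose parameters depend only on the numbers $|X\cap V|$. Theorem~\ref{thm:equitable} now gives an isomorphism, and it preserves colors because it preserves the classes.
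\qed
\end{proof}

We can therefore sort the batch by comparing, for its members, the sorted lists of the classes of their elements. A batch of size $b$ takes $O(b\log n)$ time. Together with Section~\ref{sect:orders}, this proves Theorem~\ref{thm:para}.

\section{Algorithm for Triangle Graphs}\label{sect:tri}

\subsection{Disconnecting the Link Graph}
In this section, we fix a triangle order $P=(V,\prec)$, a triangle representation, and an equitable partition. The representation is used only in the proofs. Each class has a \emph{left ordering}, by $l_1$, and a \emph{right ordering}, by $r_1$, with ties broken once and for all.

For a link $(X,Y)$, merge the right ordering of $X$ with the left ordering of $Y$ according to these coordinates, putting elements of $Y$ first in a tie. The merged ordering is separating by Lemma~\ref{lem:cross}. Hence Lemma~\ref{lem:division} gives
\begin{equation}\label{eq:link}
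E(X,Y)=\bigcup_{i=1}^{k(X,Y)}X^i\times Y^i ,
\end{equation}
where $(X^i)$ is the $k(X,Y)$-division of $X$ in the right ordering and $(Y^i)$ is that of $Y$ in the left ordering. In particular, $k(X,Y)\ge2$. The two orderings of a class can differ, but the next lemma shows that they agree on a coarse scale.

\begin{lemma}\label{lem:compose}
Let $(W,X)$ and $(X,Y)$ be links, neither of them small. Then $(W,Y)$ is a link, and the $k(W,Y)$-divisions of $X$ in the left and right orderings exist and are the same sequence.
\end{lemma}
\begin{proof}
By transitivity, $E(W,Y)\ne\emptyset$. To show that $(W,Y)$ is not complete, form a bipartite multigraph whose vertices are the components of $E(W,X)$ and those of $E(X,Y)$. Each $x\in X$ is an edge joining the two components that contain it. Every vertex has degree at most $|X|/5$, so every vertex cover has size at least five. By K\H{o}nig's theorem, there is a matching of size five. Three of its elements, $x_1$, $x_2$, and $x_3$, have their apexes on the same line. Lemma~\ref{lem:cross} is symmetric in the two lines, so for this part of the proof we may assume that the line is $L_1$. Write $p_i=l_1(x_i)=r_1(x_i)$, with $p_1\le p_2\le p_3$.

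Choose $w_i\in W$ and $y_i\in Y$ with $w_i\prec x_i\prec y_i$. Lemma~\ref{lem:cross} applied to $(x_1,y_1)$ and $(x_2,y_2)$ gives $l_1(y_1)\le p_2$. Applied to $(w_2,x_2)$ and $(w_3,x_3)$, it gives $p_2\le r_1(w_3)$. Thus $w_3\not\prec y_1$, and $(W,Y)$ is a link.

Let $k=k(W,Y)$, and number the components of $E(W,Y)$ as in~\eqref{eq:link}. For $x\in X$, the elements of $W$ below $x$ and the elements of $Y$ above $x$ all lie in one of these components, by transitivity. Let $i(x)$ be its number. It follows that each part of the $k(W,X)$-division of $W$ lies within a part of the $k$-division of $W$, both being taken in the right ordering. So $k$ divides $k(W,X)$. By~\eqref{eq:link} for $(W,X)$, the set $\{x\in X\mid i(x)=j\}$ is the $j$-th part of the $k$-division of $X$ in the left ordering. The same argument with $Y$ and $(X,Y)$ shows that it is also the $j$-th part in the right ordering.
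\qed
\end{proof}

A partition of $V\times V$ is \emph{coherent} if it has the following three properties.
\begin{itemize}
\item The diagonal and the relation $\prec$ are unions of classes.
\item The reverse of a class is a class.
\item For any classes $R$ and $S$, the number of $w$ with $(u,w)\in R$ and $(w,v)\in S$ depends only on the class of $(u,v)$.
\end{itemize}
The classes on the diagonal partition $V$ into \emph{fibers}. Call a relation \emph{invariant} if it is a union of classes. We use the following basic facts (see~\cite{CP19}). Invariant relations are closed under intersection, reversal, and composition. For fibers $X$ and $Y$, the relation $X\times Y$ is invariant, and its invariant subsets are biregular. In particular, the fibers form an equitable partition, and the classes of an invariant equivalence relation on a fiber have equal size.

\begin{lemma}\label{lem:disconnect}
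Let a triangle order with at least two elements be partitioned into the fibers of a coherent partition. If no link is small, then the link graph is disconnected.
\end{lemma}
\begin{proof}
Suppose it is connected. Then every fiber is an end of a link, and any two links are joined by a sequence of links in which consecutive ones share an end. By Lemma~\ref{lem:compose}, we can insert $(W,Y)$ between $(W,X)$ and $(X,Y)$. We may thus assume that consecutive links have the same lower end or the same upper end.

Let $q\ge5$ be the least number of components of a link. We identify a division with its equivalence relation. Call a link $(X,Y)$ \emph{good} if $q$ divides $k(X,Y)$ and both the $q$-division of $X$ in the right ordering and the $q$-division of $Y$ in the left ordering are invariant. The two divisions in~\eqref{eq:link} are always invariant, since each is the relation of having a common neighbor in $E(X,Y)$. So a link with $q$ components is good.

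Suppose that a link $(X,Y)$ has the same lower end as a good link. Let $\delta$ and $\varepsilon$ be the $q$-division and the $k(X,Y)$-division of $X$ in the right ordering. Both are invariant, so the classes of $\delta\cap\varepsilon$ have equal size. Since $k(X,Y)\ge q$, the first part of $\varepsilon$ is one of these classes. Hence $\delta\cap\varepsilon=\varepsilon$, and $q$ divides $k(X,Y)$. By~\eqref{eq:link}, two elements of $Y$ lie in the same part of the $q$-division in the left ordering exactly when they have $\delta$-equivalent neighbors in $X$. This is an invariant relation, so $(X,Y)$ is good. The case of a common upper end is symmetric. It follows that all links are good.

For each fiber $X$, let $X^*$ be the first part of its $q$-division. Here we use the right ordering if $X$ is the lower end of a link, and the left ordering if it is an upper end. If it is both, say of $(X,Y)$ and $(W,X)$, then the two choices agree by Lemma~\ref{lem:compose}, because $q$ divides $k(W,Y)$. By~\eqref{eq:link}, no edge of a link leaves $\bigcup_X X^*$. This is a nonempty proper subset of $V$, a contradiction.
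\qed
\end{proof}

\subsection{Refining Partitions}\label{sect:refine}
A \emph{solvable coset} from a finite set $D$ to a finite set $D'$ is either empty or of the form $\sigma\Gamma$, where $\sigma\colon D\to D'$ is a bijection and $\Gamma\le\mathrm{Sym}(D)$ is solvable. It is stored as $\sigma$ and generators of $\Gamma$. We use the following known results.
\begin{enumerate}
\item[(G1)] For permutation groups, one can compute in polynomial time orbits, minimal block systems, generating sets of polynomial size, images, kernels and preimages for a given action, transversals of kernels of polynomial index, and an element mapping one given tuple to another if there is one (see~\cite{Seress03}).
\item[(G2)] A primitive solvable group of degree $b$ has order at most $b^4$~\cite{Palfy82,Wolf82}.
\item[(G3)] The elements of a solvable coset that map a given subset onto a given subset form a solvable coset, computable in polynomial time~\cite{BL83,Luks82}.
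\end{enumerate}

We also need an extension of (G3). Let $N$ be a finite set and let $\Delta_1,\dots,\Delta_t\le\mathrm{Sym}(N)$ be given by generators. A \emph{pattern} on $D$ is a pair $(i,\Delta_if)$, where $f\colon D\to N$ is a function and $\Delta_if=\{\delta\circ f\mid\delta\in\Delta_i\}$. A bijection $g\colon D\to D'$ maps it to the pattern $(i,\Delta_ifg^{-1})$ on $D'$.

\begin{lemma}\label{lem:pattern}
Let $K$ be a solvable coset from $D$ to $D'$, and let $\Phi$ and $\Phi'$ be multisets of patterns on $D$ and $D'$. Then $\{g\in K\mid g\Phi=\Phi'\}$ is a solvable coset and can be computed in polynomial time.
\end{lemma}
This is a variant of results on hypergraphs and labeling cosets in~\cite{Miller83,Neuen20,Wiebking20}. A direct proof is given in the Appendix. We will solve the following problem.

\medskip
\begin{center}
\fbox{\parbox{0.93\linewidth}{
{\sc Restricted Order Isomorphism}\\[.8ex]
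\emph{Instance:} Triangle orders $P$ and $P'$ on $V$ and $V'$, partitions $\mathcal{X}$ of $V$ and $\mathcal{X}'$ of $V'$, and a solvable coset $K$ from $\mathcal{X}$ to $\mathcal{X}'$.\\[.4ex]
\emph{Task:} Compute the set $K^*$ of those $g\in K$ for which some isomorphism from $P$ to $P'$ maps each $X\in\mathcal{X}$ onto $g(X)$.
}}
\end{center}
\medskip

We call such isomorphisms \emph{admissible}. The set $K^*$ is a solvable coset. To compare colored orders with the same set of colors, take the partitions into color classes and let $K$ consist of the bijection that matches equal colors. The algorithm returns the empty set if $|V|\ne|V'|$, and also whenever its current coset becomes empty.

Steps~1 and~2 use one operation, \emph{refinement by signatures}. Let $(\Omega,\Omega')$ be $(V,V')$ or $(V\times V,V'\times V')$, and let $L$ be a solvable coset from a set $D$ to a set $D'$. Suppose that each $\omega\in\Omega$ has an integer-valued \emph{signature} $f_\omega$ defined on $D$, and that each element of $\Omega'$ has one defined on $D'$. Suppose further that for each admissible $\varphi$ there is $g\in L$ with
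\begin{equation}\label{eq:signature}
f_{\varphi(\omega)}=f_\omega\circ g^{-1}\qquad\text{for all }\omega\in\Omega .
\end{equation}
Partition $\Omega$ and $\Omega'$ by signature. Lemma~\ref{lem:pattern}, with a trivial group $\Delta_1$, gives the elements of $L$ that map the set of signatures of $\Omega$ onto that of $\Omega'$. These elements induce a solvable coset between the two new partitions. By~\eqref{eq:signature}, every admissible isomorphism induces a member of this coset.

\paragraph{Step 1.}
For $u\in X$ and $v\in Y$, give the pair $(u,v)$ a signature on $\mathcal{X}\times\mathcal{X}$ that vanishes outside $(X,Y)$. Its value at $(X,Y)$ is $1$, $2$, $3$, or $4$ according as $u=v$, $u\prec v$, $v\prec u$, or none of these holds. Do the same in $P'$ and refine.

Then repeat the following round of the Weisfeiler--Leman method~\cite{WL68}. If $\mathcal{R}$ is the current partition of $V\times V$, give $(u,v)$ a signature on $\mathcal{R}\sqcup(\mathcal{R}\times\mathcal{R})$. On $\mathcal{R}$, it is the indicator of the class of $(u,v)$. At $(R,S)$, it is the number of $w$ with $(u,w)\in R$ and $(w,v)\in S$. In each refinement, $L$ is the current coset acting coordinatewise, so~\eqref{eq:signature} holds. After at most $|V|^2$ rounds, the partitions stop changing and are coherent. Replace $\mathcal{X}$ and $\mathcal{X}'$ by the partitions into fibers, and $K$ by the coset induced on the diagonal classes.

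\paragraph{Step 2.}
Suppose that $P$ or $P'$ has a small link. Number the components of every small link arbitrarily by distinct numbers from $\{1,2,3,4\}$. Put
\[
D=\mathcal{X}\sqcup(\mathcal{X}\times\mathcal{X}\times\{1,2,3,4\}),
\]
and define $D'$ likewise. The signature of $v$ is $1$ at its class and at each $(X,Y,i)$ such that $(X,Y)$ is a small link whose $i$-th component contains $v$. It is $0$ elsewhere. Let $L$ consist of all maps
\[
X\mapsto g(X),\qquad (X,Y,i)\mapsto(g(X),g(Y),\pi_{XY}(i)),
\]
with $g\in K$ and arbitrary $\pi_{XY}\in S_4$. This is a coset of a wreath product of $S_4$ with a solvable group, so it is solvable. An admissible isomorphism maps small links to small links and components to components, so~\eqref{eq:signature} holds. Refine, update $\mathcal{X}$, $\mathcal{X}'$, and $K$, and return to Step~1.

\medskip
Every link has at least two components, so Step~2 increases the number of classes. It is therefore executed at most $|V|$ times. Every signature records the previous class. Hence each member of a new coset maps the subclasses of a previous class $X$ to those of $g(X)$, for one member $g$ of the previous coset. Thus no admissible isomorphism is lost or gained, and the original $K^*$ is the image of the new one. We have proved the following.

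\begin{lemma}\label{lem:refine}
In polynomial time, one can either find that $K^*=\emptyset$ or reduce the instance to one on the same orders in which $\mathcal{X}$ and $\mathcal{X}'$ consist of the fibers of coherent partitions and no link is small.
\end{lemma}

\subsection{Combining Components}
We now describe Step~3, for an instance produced by Lemma~\ref{lem:refine}. If $|V|=1$, then $K^*=K$. Otherwise, the link graphs $F$ and $F'$ of the two orders are disconnected by Lemma~\ref{lem:disconnect}. Using (G3) on pairs of classes, restrict $K$ to the bijections that map the complete pairs of $P$ onto those of $P'$. This does not change $K^*$. Write $K=\sigma\Gamma$.

For components $C$ of $F$ and $C'$ of $F'$, let $K(C,C')$ be the set of $g\in K$ such that some isomorphism from $P[C]$ to $P'[C']$ maps $X\cap C$ onto $g(X)\cap C'$ for all $X\in\mathcal{X}$. One recursive call computes this set. Namely, use (G3) to restrict $K$ to the bijections mapping the classes that meet $C$ onto those that meet $C'$. Solve the problem for $P[C]$ and $P'[C']$ with the induced partitions and coset, and take the preimage of the answer.

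\begin{lemma}\label{lem:combine}
Given all the cosets $K(C,C')$, one can compute $K^*$ in polynomial time.
\end{lemma}
\begin{proof}
We first claim that $g\in K^*$ if and only if there is a bijection $\pi$ from the components of $F$ to those of $F'$ with $g\in K(C,\pi(C))$ for all $C$. Necessity holds because an admissible isomorphism maps $F$ onto $F'$. For sufficiency, take the union of the isomorphisms of the components. Elements $u\in X$ and $v\in Y$ of different components satisfy $u\prec v$ exactly when $(X,Y)$ is complete, and $g$ preserves complete pairs. So the union is an isomorphism.

Define $K(C_1,C_2)$ in the same way for any two components of $F$ or $F'$, taking its elements from $\Gamma$, $K$, $K^{-1}$, or $\sigma\Gamma\sigma^{-1}$ as appropriate. These sets are compatible with composition and inversion. Hence $K(C_1,C_2)\ne\emptyset$ is an equivalence relation on components. If some component is equivalent to no component of the other link graph, then $K^*=\emptyset$. Otherwise the given cosets determine the equivalence classes. Choose a component $R_i$ of $F'$ in the $i$-th class.

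The coset $K(C,R_i)$ is given for each component $C$ of $F$ in this class. For a component $C'$ of $F'$ in the class, we have $K(C',R_i)=K(C,R_i)f^{-1}$ for any such $C$ and any $f\in K(C,C')$. In particular, we obtain the group $\Delta_i=K(R_i,R_i)\le\mathrm{Sym}(\mathcal{X}')$. For every component $C$ in the class, $K(C,R_i)=\Delta_if$ for any of its members $f$. Thus $(i,K(C,R_i))$ is a pattern with $N=\mathcal{X}'$, which we assign to $C$.

For $g\in K$ and components $C$ of $F$ and $C'$ of $F'$ in the $i$-th class,
\[
g\in K(C,C')\iff K(C,R_i)\,g^{-1}=K(C',R_i).
\]
By the claim, $K^*$ consists of those $g\in K$ that map the multiset of patterns of $F$ to that of $F'$. Lemma~\ref{lem:pattern} computes this set.
\qed
\end{proof}

Each call does polynomial work apart from its recursive calls. By induction, the total number of calls is at most $2|V||V'|-1$: there are at least four pairs $(C,C')$, and so
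\[
1+\sum_{C,C'}\bigl(2|C||C'|-1\bigr)\le 2|V||V'|-3 .
\]
Hence isomorphism of colored triangle orders can be tested in polynomial time. Together with Section~\ref{sect:orders}, this proves Theorem~\ref{thm:tri}.

\section{Reduction to Tolerance Graphs}\label{sect:tol}

\subsection{Placing Bars and Pins}
We build tolerance graphs from two kinds of objects. A \emph{bar} has a \emph{span} $[a,b]$ with integers $a<b$, a \emph{depth} $t>0$, and a \emph{radius} $\rho\ge0$. A \emph{pin} has a \emph{position} $c\in\mathbb{Z}+\frac12$ and a \emph{depth} $\tau>0$. Two bars \emph{touch} if their spans have exactly one common point. Adjacency is defined by four rules.
\begin{itemize}
\item Two pins are never adjacent.
\item A pin and a bar are adjacent if and only if $a<c<b$ and $t\le\tau$.
\item Two bars that do not touch are adjacent if and only if their spans meet.
\item Two touching bars, with depths $t,t'$ and radii $\rho,\rho'$, are adjacent if and only if $|t-t'|\ge\rho+\rho'$.
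\end{itemize}

\begin{lemma}\label{lem:bars}
A finite set of bars and pins with rational data defines a tolerance graph, and a representation can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $H$ be the maximum of all depths and radii, and let $M=10H$. Give a bar the interval $[Ma-\frac{t-\rho}{2},\,Mb+\frac{t-\rho}{2}]$ and the tolerance $t$. Give a pin the interval $[Mc,Mc+\tau]$ and the tolerance $2H$.

The intervals of two pins overlap in length at most $H<2H$. The interval of a pin is contained in that of a bar if $a<c<b$, and is disjoint from it otherwise. In the first case, the two are adjacent exactly when $\tau\ge t$. The intervals of two bars that do not touch overlap in length at least $M-H>H$ if the spans meet, and are disjoint otherwise. For touching bars, the overlap has length $\max\{0,(t+t'-\rho-\rho')/2\}$. This is at least $\min\{t,t'\}$ exactly when $|t-t'|\ge\rho+\rho'$.
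\qed
\end{proof}

\subsection{Permuting Edges}
Let $B=(U,W,E)$ be a bipartite graph with no isolated vertices and with $|U|,|W|\ge2$. Deciding whether two such graphs have an isomorphism preserving each side is GI-complete, as is seen from the vertex--edge incidence graphs of connected graphs.

Let $k=|E|\ge2$. Choose a bijection $\pi_0\colon E\to\{1,\dots,k\}$ under which the edges at each vertex of $U$ are consecutive. Also choose a list $e_1,\dots,e_k$ of $E$ in which the edges at each vertex of $W$ are consecutive. For $1\le s\le k$, define the injection $\pi_s\colon E\to\{1,\dots,2k\}$ by
\[
\pi_s(e_j)=k+j\ \text{ if } j\le s,\qquad \pi_s(e_j)=\pi_0(e_j)\ \text{ if } j>s .
\]
Thus $\pi_s$ arises from $\pi_{s-1}$ by moving $e_s$ to the end. Stage $s$ of the construction performs this move in such a way that the graph does not reveal which edge has moved.

Put $T=6k$ and $R=kT$. Each stage $s\in\{1,\dots,k\}$ consists of \emph{layers}, and each layer has one object for every $e\in E$. With
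\[
d=(s-1)T+3\pi_{s-1}(e),\qquad d'=(s-1)T+3\pi_s(e),
\]
the objects of $e$ are as follows. All these bars have radius $1$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{clll}
\hline
Layer & Kind & Span or position & Depth\\
\hline
$1$ & bar & $[(s-2)T+4,\ R+d+1]$ & $d$\\
$2$ & pin & $R+d+\frac12$ & $d$\\
$3$ & bar & $[-T,\ R+d+2]$ & $d$\\
$4$ & pin & $R+d'+\frac32$ & $d'+1$\\
$5$ & bar & $[-T,\ R+d'+3]$ & $d'+1$\\
$6$ & pin & $R+d'+\frac52$ & $d'+2$\\
$7$ & bar & $[sT,\ R+d'+3]$ & $d'+2$\\
$7+j$ & bar & $[sT-j,\ sT-j+1]$ & $d'+2+j$\\
\hline
\end{tabular}
\end{center}
The layers $7+j$ exist for $1\le j\le T-3$, and only when $s<k$. Note that $d=d'$ unless $e=e_s$, in which case $d<d'$. For $e=e_s$, we make one exception to the table. Its pin in layer~4 has position $-T-s+\frac12$, and its bars in layers~3 and~5 have left end $-T-s$. We call this pin the \emph{left pin} of the stage, and all other pins \emph{right pins}.

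Finally, we add one bar for each vertex of $B$. For $u\in U$, let $\alpha$ and $\beta$ be the least and greatest depths of the bars of the edges at $u$ in layer~1 of stage~1. The bar of $u$ has span $[3-T,4-T]$, depth $(\alpha+\beta)/2$, and radius $(\beta-\alpha)/2$. The bar of $w\in W$ has span $[R-1,R]$, and its depth and radius are defined in the same way from layer~7 of stage~$k$.

Let $G(B)$ be the resulting graph. List the layers, stage by stage, as $\Lambda_1,\dots,\Lambda_p$, and put $\Lambda_0=U$ and $\Lambda_{p+1}=W$.

\begin{lemma}\label{lem:layers}
The graph $G(B)$ has the following properties.
\begin{enumerate}
\item[(a)] If $|i-j|\ne1$, then whether two distinct vertices of $\Lambda_i$ and $\Lambda_j$ are adjacent depends only on $i$, $j$, and $k$.
\item[(b)] For $1\le i<p$, the pairs in $\Lambda_i\times\Lambda_{i+1}$ that belong to the same edge of $B$ are either exactly the adjacent pairs or exactly the non-adjacent pairs. Which case holds depends only on $i$ and $k$.
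\item[(c)] A vertex of $\Lambda_0$ is non-adjacent to a vertex of $\Lambda_1$ if and only if they correspond to an incident vertex and edge of $B$. The same holds for $\Lambda_{p+1}$ and $\Lambda_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pins are pairwise non-adjacent. We examine the other pairs.

\textbf{Case 1: a right pin and a bar.}
A right pin of depth $\tau$ has position $R+\tau+\frac12$, which exceeds all left ends. It is thus adjacent to a bar of depth $t$ and right end $b$ exactly when $t\le\tau<b-R$. For the bars of $e$ in layers 1, 3, 5, and 7 of a stage, this means that $\tau$ lies in
\[
\{d\},\qquad\{d,d+1\},\qquad\{d'+1,d'+2\},\qquad\{d'+2\},
\]
respectively. For the other bars, it never holds. These values and the depths of the pins of stage $s$ lie in $[(s-1)T+3,\,sT+2]$, and these ranges are disjoint for different stages. Within stage $s$, the pins of layers 2, 4, and 6 have depths congruent to $0$, $1$, and $2$ modulo $3$. Moreover, $\pi_{s-1}$ and $\pi_s$ are injective, and they agree on every edge that has a right pin in layer~4. Hence each right pin is adjacent to exactly two bars, those of its own edge in the preceding and following layers.

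\textbf{Case 2: a left pin and a bar.}
The position of the left pin of stage $s$ lies only in the spans of the two exceptional bars of each stage $s'\ge s$. Its depth is at most $sT+1$, whereas the bars of later stages have depth at least $sT+3$. The exceptional bars of stage $s$ have depths $d$ and $d'+1$, both at most the depth $d'+1$ of the pin. So this pin, too, is adjacent exactly to the bars of its own edge in the preceding and following layers.

\textbf{Case 3: two bars.}
An end of a span that is not determined by $k$ and the index of the layer is either a right end greater than $R$ or a left end at most $-T$. The former exceeds all left ends, and the latter is less than all right ends. Hence whether two spans overlap, touch, or are disjoint depends only on $k$ and the layers.

Comparing right ends with left ends shows that touching occurs exactly between the following consecutive layers:
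\begin{itemize}
\item layers $6+j$ and $7+j$ of a stage $s<k$, at the point $sT-j+1$;
\item the last layer of a stage $s<k$ and layer~1 of stage $s+1$, at $(s-1)T+4$;
\item $\Lambda_0$ and $\Lambda_1$, at $4-T$, and $\Lambda_p$ and $\Lambda_{p+1}$, at $R$.
\end{itemize}
In the first two cases, the bars of an edge $e$ have depths $c+3\pi_s(e)$ and $c+1+3\pi_s(e)$, where $c$ does not depend on $e$. The depths thus differ by $1$ for the same edge and by at least $2$ for different edges. As the radii add up to $2$, exactly the bars of the same edge are non-adjacent.

In the last case, the bar of a vertex of $B$ is non-adjacent exactly to the touching bars with depth in $(\alpha-1,\beta+1)$. These are the bars of its incident edges, because those edges are consecutive under $\pi_0$ or $\pi_k$, respectively.
\qed
\end{proof}

\subsection{Marking Layers}
Obtain $G^+(B)$ from $G(B)$ by replacing each object of $\Lambda_i$ by $i+1$ identical copies. Since $p=O(k^2)$, Lemma~\ref{lem:bars} gives a tolerance representation of $G^+(B)$ in polynomial time. The next lemma completes the proof of Theorem~\ref{thm:tol}.

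\begin{lemma}
The graphs $G^+(B)$ and $G^+(B')$ are isomorphic if and only if $B$ and $B'$ have an isomorphism preserving each side.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:layers} describes $G(B)$ without reference to $\pi_0$ or to the list $e_1,\dots,e_k$. So an isomorphism from $B$ to $B'$, applied in every layer, gives an isomorphism from $G^+(B)$ to $G^+(B')$.

For the converse, we first show that any two distinct vertices $x\in\Lambda_i$ and $y\in\Lambda_j$ of $G(B)$ are \emph{distinguished}, meaning that some third vertex is adjacent to exactly one of them. If $i=j$, such a vertex exists in a layer among $\Lambda_1,\dots,\Lambda_p$ consecutive to $\Lambda_i$, by (b) and (c). Now let $i<j$. Take the layer $\Lambda_{i-1}$ if $i>0$, the layer $\Lambda_{j+1}$ if $i=0$ and $j\le p$, and the layer $\Lambda_1$ otherwise. It contains neither $x$ nor $y$, and it is consecutive to the layer of exactly one of them. By (b) and (c), that vertex has both a neighbor and a non-neighbor in it. By (a), the other vertex does not. So $x$ and $y$ are distinguished.

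Consequently, two vertices of $G^+(B)$ are copies of the same object if and only if they are not distinguished. An isomorphism from $G^+(B)$ to $G^+(B')$ therefore maps sets of copies onto sets of copies of the same size. It induces an isomorphism from $G(B)$ to $G(B')$ that preserves the index of every layer. In particular, $B$ and $B'$ have equally many edges. By (b), the layers $\Lambda_1,\dots,\Lambda_p$ all induce the same bijection between the edges of $B$ and $B'$. By (c), this bijection and the bijections on $\Lambda_0$ and $\Lambda_{p+1}$ preserve incidence.
\qed
\end{proof}

\section{Concluding Remarks}
Isomorphism is solvable in polynomial time for all three classes named in~\cite{Takaoka15}. For parallelogram graphs, the problem becomes GI-complete under either of two standard generalizations: to trapezoids~\cite{Takaoka15} and, as shown here, to unbounded tolerances.

Two questions remain. Can the logarithmic factor in Theorem~\ref{thm:para} be removed? And does the Weisfeiler--Leman method of some fixed dimension decide isomorphism of triangle graphs, so that the group computations in Theorem~\ref{thm:tri} can be avoided?

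\begin{thebibliography}{99}
\bibitem{AKRV17} Arvind, V., K\"obler, J., Rattan, G., Verbitsky, O.: Graph isomorphism, color refinement, and compactness. Comput. Complexity 26 (2017)
\bibitem{Babai16} Babai, L.: Graph isomorphism in quasipolynomial time. In: STOC (2016)
\bibitem{BL83} Babai, L., Luks, E.M.: Canonical labeling of graphs. In: STOC (1983)
\bibitem{BBG17} Berkholz, C., Bonsma, P., Grohe, M.: Tight lower and upper bounds for the complexity of canonical colour refinement. Theory Comput. Syst. 60 (2017)
\bibitem{BFIL95} Bogart, K.P., Fishburn, P.C., Isaak, G., Langley, L.: Proper and unit tolerance graphs. Discrete Appl. Math. 60 (1995)
\bibitem{CP19} Chen, G., Ponomarenko, I.: Coherent Configurations. Central China Normal University Press (2019)
\bibitem{Colbourn81} Colbourn, C.J.: On testing isomorphism of permutation graphs. Networks 11 (1981)
\bibitem{CK87} Corneil, D.G., Kamula, P.A.: Extensions of permutation and interval graphs. Congr. Numer. 58 (1987)
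\bibitem{DGP88} Dagan, I., Golumbic, M.C., Pinter, R.Y.: Trapezoid graphs and their coloring. Discrete Appl. Math. 21 (1988)
\bibitem{EPT00} Evdokimov, S., Ponomarenko, I., Tinhofer, G.: Forestal algebras and algebraic forests (on a new class of weakly compact graphs). Discrete Math. 225 (2000)
\bibitem{Felsner98} Felsner, S.: Tolerance graphs, and orders. J. Graph Theory 28 (1998)
\bibitem{Gallai67} Gallai, T.: Transitiv orientierbare Graphen. Acta Math. Acad. Sci. Hungar. 18 (1967)
\bibitem{GMT84} Golumbic, M.C., Monma, C.L., Trotter, W.T.: Tolerance graphs. Discrete Appl. Math. 9 (1984)
\bibitem{GT04} Golumbic, M.C., Trenk, A.N.: Tolerance Graphs. Cambridge University Press (2004)
\bibitem{GNW20} Grohe, M., Neuen, D., Wiebking, D.: Isomorphism testing for graphs excluding small minors. arXiv:2004.07671
\bibitem{GGP24} Guo, J., Gavrilyuk, A.L., Ponomarenko, I.: On the Weisfeiler--Leman dimension of permutation graphs. SIAM J. Discrete Math. 38 (2024)
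\bibitem{LB79} Lueker, G.S., Booth, K.S.: A linear time algorithm for deciding interval graph isomorphism. J. ACM 26 (1979)
\bibitem{Luks82} Luks, E.M.: Isomorphism of graphs of bounded valence can be tested in polynomial time. J. Comput. Syst. Sci. 25 (1982)
\bibitem{MS99} McConnell, R.M., Spinrad, J.P.: Modular decomposition and transitive orientation. Discrete Math. 201 (1999)
\bibitem{Mertzios12} Mertzios, G.B.: The recognition of triangle graphs. Theor. Comput. Sci. 438 (2012)
\bibitem{Mertzios15} Mertzios, G.B.: The recognition of simple-triangle graphs and of linear-interval orders is polynomial. SIAM J. Discrete Math. 29 (2015)
\bibitem{MSZ11} Mertzios, G.B., Sau, I., Zaks, S.: The recognition of tolerance and bounded tolerance graphs. SIAM J. Comput. 40 (2011)
\bibitem{Miller83} Miller, G.L.: Isomorphism of graphs which are pairwise $k$-separable. Inf. Control 56 (1983)
\bibitem{Neuen16} Neuen, D.: Graph isomorphism for unit square graphs. arXiv:1602.08371
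\bibitem{Neuen20} Neuen, D.: Hypergraph isomorphism for groups with restricted composition factors. arXiv:2002.06997
\bibitem{Palfy82} P\'alfy, P.P.: A polynomial bound for the orders of primitive solvable groups. J. Algebra 77 (1982)
\bibitem{Seress03} Seress, \'A.: Permutation Group Algorithms. Cambridge University Press (2003)
\bibitem{Takaoka15} Takaoka, A.: Graph isomorphism completeness for trapezoid graphs. arXiv:1503.06929
\bibitem{Takaoka17} Takaoka, A.: Recognizing simple-triangle graphs by restricted 2-chain subgraph cover. arXiv:1605.07322
\bibitem{Takaoka18} Takaoka, A.: A vertex ordering characterization of simple-triangle graphs. arXiv:1611.09003
\bibitem{Takaoka20} Takaoka, A.: A recognition algorithm for simple-triangle graphs. arXiv:1710.06559
\bibitem{Uehara14} Uehara, R.: The graph isomorphism problem on geometric graphs. Discrete Math. Theor. Comput. Sci. 16(2) (2014)
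\bibitem{WL68} Weisfeiler, B., Leman, A.: The reduction of a graph to canonical form and the algebra which appears therein. NTI, Ser. 2, no. 9 (1968)
\bibitem{Wiebking20} Wiebking, D.: Graph isomorphism in quasipolynomial time parameterized by treewidth. arXiv:1911.11257
\bibitem{Wolf82} Wolf, T.R.: Solvable and nilpotent subgroups of $GL(n,q^m)$. Canad. J. Math. 34 (1982)
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:pattern}}
\begin{proof}
By (G1), equality of two patterns can be tested in polynomial time. We may assume that $\Phi$ and $\Phi'$ are sets, by including the multiplicity of a pattern in its index. For $U\subseteq D$, let $\Phi|U$ be the set of restrictions $(i,\Delta_if|_U)$ of the patterns in $\Phi$, and similarly for $\Phi'$.

We use Luks's recursion on the following task. We are given a solvable coset $L=\sigma H$ and disjoint $H$-invariant sets $U,W\subseteq D$, such that every element of $L$ maps $\Phi|U$ onto $\Phi'|\sigma(U)$. We must compute the set of elements of $L$ that map $\Phi|(U\cup W)$ onto $\Phi'|\sigma(U\cup W)$. This set is empty or a coset of the stabilizer of $\Phi|(U\cup W)$ in $H$. If different indices occur in $\Phi$ and $\Phi'$, the set in the lemma is empty. Otherwise it is the answer for $L=K$, $U=\emptyset$, and $W=D$.

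\textbf{Case 1: $|W|=1$.}
Let $\Psi$ be the set of all patterns on $U\cup W$ whose restrictions to $U$ lie in $\Phi|U$. Each of them is obtained by extending a fixed representative of its restriction by one value. So $|\Psi|\le|\Phi||N|$, and we can list $\Psi$. The group $H$ stabilizes $\Phi|U$ and hence acts on $\Psi$. Both $\Phi|(U\cup W)$ and $\sigma^{-1}(\Phi'|\sigma(U\cup W))$ are subsets of $\Psi$. By (G3) and (G1), we find the elements of $H$ that map the first subset onto the second, and we compose them with $\sigma$.

\textbf{Case 2: $H$ is not transitive on $W$.}
Solve the task for the orbits of $H$ on $W$ one after another. After each orbit, replace $L$ by the answer and add the orbit to $U$, stopping if the answer is empty.

\textbf{Case 3: $H$ is transitive on $W$ and $|W|>1$.}
Find a system of $b\ge2$ blocks on which $H$ acts primitively, and let $H_0$ be the kernel of this action. By (G2), $L$ is a union of at most $b^4$ cosets of $H_0$. For each of them, treat the $b$ blocks one after another as in Case~2. The answer is the union of the results. If the nonempty results are $\sigma_jH_j$ for $j=1,2,\dots$, then this union is $\sigma_1H'$, where $H'$ is generated by the groups $H_j$ and the elements $\sigma_1^{-1}\sigma_j$.

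By induction, Case~1 is reached at most $|W|^5$ times, since $b^4\cdot b\cdot(|W|/b)^5=|W|^5$. The recursion has depth at most $|D|$, and each call does polynomial work apart from its recursive calls. The total time is therefore polynomial.
\qed
\end{proof}

\end{document}
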